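\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\CP{\mathbb C\mathbb P}
\def\k{\kappa} \def\b{\beta} \def\e{\varepsilon} \def\vp{\varphi}
\def\cL{\mathcal L}
\newcommand{\Rem}{\vspace{1ex}\noindent{\it Remark :} }

\title{Zoll Magnetic Flows at High Energy and Complex Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the real-analytic magnetic systems with non-zero field, on closed
manifolds with finite fundamental group, which are Zoll at arbitrarily high
energies. In every dimension the only example is $\CP^n$ with a Fubini--Study
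metric and a multiple of its K\"ahler form. For K\"ahler metrics on $\CP^n$ we
obtain the same conclusion without analyticity. Both results come from an
explicit formula for the action of the closed orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\it magnetic system} on a manifold is a pair $(g,\b)$ of a Riemannian metric
and a closed $2$-form. It is {\it Zoll} at a given energy if the motions of a
charged particle with that energy are the orbits of a free circle action. At a
single energy there are many examples. For $\b=0$ they are the Zoll metrics,
which on $S^2$ depend on an arbitrary odd function (\cite{Guillemin}). For
$\b\neq0$, L.~Asselle, G.~Benedetti and M.~Berti constructed non-trivial examples
on the torus (\cite{ABB}), and J.~Bohr and G.~P.~Paternain constructed them in
every genus by means of holomorphic disks (\cite{BP}).

When $\b\neq 0$ the dynamics changes with the energy, and one may ask which
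systems are Zoll at many energies. L.~Asselle and C.~Lange proved that, on
surfaces of positive genus, a system which is Zoll at every energy has constant
curvature and constant field (\cite{AL}). Sequences of energies tending to zero
were treated on surfaces in \cite{AB}, and in all dimensions by G.~Benedetti,
J.~Bimmermann and S.~Sanjay (\cite{BBS}), whose work is the closest to ours. For
symplectic $\b$ they proved that the system is almost K\"ahler, and that it is a
complex space form if it is K\"ahler.

This article concerns the opposite limit, for which we know of no earlier
classification in dimension greater than two. At low energy the orbits are small
circles, and a local normal form is available. At high energy they are close to
closed geodesics. The metric then has to be Zoll, but no classification of Zoll
metrics is known.

Our main result (Theorem \ref{Thm:analytic}) solves the high-energy problem for
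real-analytic systems on manifolds with finite fundamental group: if $\b\neq0$,
the system is a Fubini--Study metric on $\CP^n$ with a multiple of its K\"ahler
form. We do not assume that $\b$ is non-degenerate, non-exact, or related to $g$.
Our second result (Theorem \ref{Thm:Kahler}) removes analyticity for K\"ahler
metrics on $\CP^n$. The general smooth case (Conjecture \ref{Conj}) is not proved
here.

The central step is the following. If $\b$ is not exact, each closed orbit bounds
two natural disks, so it has two actions $S_+$ and $S_-$. We show that the product
$S_+S_-$ does not depend on the energy. This determines the period and the
magnetic flux to infinite order in the inverse speed. For analytic systems it
follows that an associated circle bundle is a wiedersehen manifold, and we apply
the solution of the Blaschke conjecture for spheres. The identity for $S_+S_-$
belongs to the line of cohomological volume computations begun by A.~Weinstein
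(\cite{Weinstein}) and continued in \cite{Reznikov}, \cite{Audin} and, for magnetic
flows, \cite{BK}.

Section \ref{Sec:standard} fixes the conventions and describes the model, and
Section \ref{Sec:def} contains the statements. In Section \ref{Sec:limit} we show
that $g$ is a Zoll metric. The two disks are constructed in Section
\ref{Sec:disks}, and the action is computed in Section \ref{Sec:action}. The two
theorems are proved in Sections \ref{Sec:rigidity} and \ref{Sec:Kahler}. The
appendix (Section \ref{Appendix}) supplies closed orbits of bounded length.

\section{Standard model}\label{Sec:standard}

{\it Magnetic flows :}
Let $M$ be a closed connected manifold of dimension $d\geq2$ with a smooth magnetic
system $(g,\b)$. Define $B$ by $g(Bu,w)=\b(u,w)$. A {\it $\k$-geodesic} is a
unit speed solution of
\begin{equation}
 \nabla_{\gamma'}\gamma'=\k B\gamma' .
\end{equation}
For $\k>0$ these are the trajectories of energy $1/2\k^2$, parametrized by
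arclength. So high energy means small $\k$. Let $SM\subset DM$ be the unit sphere
bundle and the unit disk bundle, $p$ their projection to $M$, and $\lambda$ the
Liouville form. The $\k$-geodesics define a flow $\vp_\k^t$ on $SM$, whose
generator spans the kernel of the restriction to $SM$ of
$$ \Omega_\k=d\lambda-\k\,p^*\b. $$
We write $\gamma_{v,\k}$ for the $\k$-geodesic with initial vector $v$, and
$\gamma_v=\gamma_{v,0}$.

If a loop $\gamma$ bounds a disk $D$, we call $a=\int_D\b$ its {\it flux}. Under a
variation of the loop with variation field $W$ we have
\begin{equation}\label{eq:flux}
 \delta a=-\Phi(W),\qquad \Phi(W):=\int\b(\gamma',W)\,ds.
\end{equation}
Closed $\k$-geodesics are therefore critical points of the {\it action}
$\text{length}-\k a$.

\vspace{1ex}
{\it Kaluza--Klein metrics :}
Let $Y\to M$ be a principal bundle with group $\R$ or $\R/2\pi\Z$, and let $\theta$
be a connection form such that $d\theta$ is the pull-back of $-\b$. We equip $Y$
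with the metric $G=g+\theta^2$. The action of $z\in\R$ is written
$y\mapsto y\cdot z$, its generator is the unit Killing field $K$, and $v^h$ is the
horizontal lift of $v$.

\begin{Lem}\label{Lem:KK}
 For $v\in SM$, the geodesic $y(t)$ of $Y$ with initial vector $v^h+\k K$ projects
 to $\gamma_{v,\k}(t)$ and satisfies $\theta(\dot y)=\k$. If
 $\gamma_{v,\k}|_{[0,T]}$ is a loop bounding a disk of flux $a$, then
 $y(T)=y(0)\cdot(\k T+a)$.
\end{Lem}
\begin{proof}
 Locally $\theta=dz+\alpha$ with $d\alpha=-\b$. The Euler--Lagrange equations of
 $\frac12|\dot x|^2+\frac12(\dot z+\alpha(\dot x))^2$ say that $\theta(\dot y)$ is
 a constant $\k$ and that $\nabla_{\dot x}\dot x=\k B\dot x$. Trivializing $Y$ over
 the disk, we get $\k T=\int\theta(\dot y)\,dt=z(T)-z(0)-a$.
\end{proof}

If $g$ and $\b$ are real-analytic, we can take the local forms $\alpha$ analytic.
The transition functions then have analytic differentials, so $(Y,G)$ is a
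real-analytic Riemannian manifold.

\vspace{1ex}
{\it Complex projective space :}
Let $g$ be the Fubini--Study metric of holomorphic sectional curvature $4$ on
$\CP^n$. Its closed geodesics have length $\pi$ and its lines have area $\pi$. Let
$\b$ be twice its K\"ahler form. Then $Y$ is the unit sphere $S^{2n+1}$ with the
Hopf action. A great circle which is not a fiber first returns to its initial fiber
at the antipodal point. Hence every $\k$-geodesic is closed, with prime length
$\pi/\sqrt{1+\k^2}$.

\section{Definition of the Zoll condition}\label{Sec:def}

\begin{Def}
 The system $(g,\b)$ is {\it Zoll at $\k$} if $\vp_\k$ becomes a free circle action
 on $SM$ after a smooth change of time. It is {\it Zoll at high energies} if it is
 Zoll at each term of some sequence $\k_j>0$ with $\k_j\to0$.
\end{Def}

If the system is Zoll at $\k$, the prime length of the orbits is a smooth function
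on $SM$. We do not require it to be constant. Being Zoll at high energies is
preserved when $g$ and $\b$ are multiplied separately by positive constants.

We call $(M,g,\b)$ {\it standard} if $(M,g)$ is homothetic to $\CP^n$ with the
Fubini--Study metric for some $n\geq1$, and $\b$ is a non-zero constant multiple of
the K\"ahler form. Standard systems are Zoll at every $\k$.

\begin{Conj}\label{Conj}
 Let $(g,\b)$ be a smooth magnetic system with $\b\not\equiv0$ on a closed manifold
 with finite fundamental group. If it is Zoll at high energies, then it is standard.
\end{Conj}

Our goal is to prove the following two cases.

\begin{Thm}\label{Thm:analytic}
 Let $M$ be a closed connected real-analytic manifold with finite fundamental
 group, and let $(g,\b)$ be a real-analytic magnetic system on $M$ with
 $\b\not\equiv0$. Then $(g,\b)$ is Zoll at high energies if and only if it is
 standard.
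\end{Thm}

\begin{Thm}\label{Thm:Kahler}
 Let $g$ be a smooth K\"ahler metric on $\CP^n$, $n\geq1$, with K\"ahler form
 $\omega$. Then $(g,\omega)$ is Zoll at high energies if and only if $g$ is
 homothetic to the Fubini--Study metric.
\end{Thm}

\Rem Neither the condition on $\b$ nor the condition on $\pi_1(M)$ can be omitted.
Zoll metrics with $\b=0$, and flat $2$-tori with their area forms, are Zoll at every
$\k>0$.

\vspace{1ex}
We may suppose that $M$ is simply connected. Indeed, the closed orbits of a Zoll
flow are freely homotopic, so they all have the same order in $\pi_1(M)$, and the
lifted system on the universal cover is again Zoll. If the cover is standard, the
deck transformations are holomorphic isometries of $\CP^n$. These have fixed points,
so the covering is trivial.

From now on $M$ is simply connected, and $(g,\b)$ is smooth and Zoll at
$\k_j\to0$. We pass to subsequences freely. The symbol $O(\k^\infty)$ denotes a
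smooth function of $\k$ which vanishes to infinite order at $\k=0$. A smooth function
which vanishes at all $\k_j$ is $O(\k^\infty)$.

\section{Construction of the limit metric}\label{Sec:limit}

Let $T_j:SM\to(0,\infty)$ be the prime length of the $\k_j$-geodesics. Then
$\rho_j^t(v)=\vp_{\k_j}^{tT_j(v)}(v)$ is a free action of $\R/\Z$. The argument for
the convergence of $T_j$ below is the one used at low energy in \cite{BBS}.

\begin{Prop}\label{Prop:limit}
 All geodesics of $g$ are closed, with the same prime length $\ell$. Moreover,
 along a subsequence:
 \begin{enumerate}
  \item there is a smooth function $T(v,\k)$, defined for $v\in SM$ and small $|\k|$,
   such that $T(v,0)=\ell$, $T(v,\k_j)=T_j(v)$ and
   $\vp_\k^{T(v,\k)}(v)=v+O(\k^\infty)$;
  \item there are diffeomorphisms $\psi_j$ of $SM$, converging to the identity in
   $C^1$, such that $\psi_j\circ\rho_j^t=\rho^t\circ\psi_j$, where
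   $\rho^t=\vp_0^{t\ell}$.
 \end{enumerate}
\end{Prop}
\begin{proof}
 Let $\Sigma$ be the set of lengths of closed geodesics of $g$, iterates included.
 It has measure zero, by Sard's theorem applied to finite-dimensional spaces of
 broken geodesics. If $b>0$ is not in $\Sigma$, then by compactness no closed
 $\k$-geodesic has length $b$ when $\k$ is small. Since $T_j$ is continuous and $SM$
 is connected, for large $j$ we have either $T_j<b$ everywhere or $T_j>b$ everywhere.

 By Lemma \ref{Lem:short}, $\min T_j$ is bounded above. It is also bounded away from
 zero, because $\k_j$ is small. So we may assume $\min T_j\to\ell>0$. Applying the
 previous paragraph to numbers $b\notin\Sigma$ slightly greater than $\ell$, we see
 that $T_j\to\ell$ uniformly. Hence $\vp_0^\ell=\mathrm{id}$.

 Embed $SM$ in a Euclidean space and let $X$ be the geodesic vector field. By the
 implicit function theorem, the equation
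 $\langle\vp_\k^t(v)-v,X(v)\rangle=0$ has a unique solution $t=T(v,\k)$ near $\ell$,
 and $T$ is smooth. Uniqueness gives $T(v,\k_j)=T_j(v)$ for large $j$. Thus
 $\vp_\k^{T(v,\k)}(v)-v$ vanishes at $\k_j$, which proves (1).

 It follows that $\rho_j\to\rho$ in $C^\infty$. Actions of a compact group which are
 $C^1$-close are conjugate by a diffeomorphism $C^1$-close to the identity
 (\cite{GK}). This proves (2). In particular $\rho$ is free, so every geodesic has
 prime length $\ell$.
\end{proof}

We denote by $N=SM/\rho$ the manifold of oriented geodesics. It is symplectic, of
dimension $2d-2$, and simply connected. For $d\geq3$ this holds because $SM$ is
simply connected. For $d=2$, $N$ is a closed orientable surface with finite
fundamental group.

\section{Construction of capping disks}\label{Sec:disks}

The following classical fact is used twice.

\begin{Lem}\label{Lem:cover}
 Let $Q$ be a closed simply connected Riemannian manifold. Suppose that all the
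 geodesics of length $L$ issuing from $y\in Q$ end at the same point $y'$, and that
 one of them has no conjugate point in $(0,L)$. Then $y'\neq y$, the manifold $Q$ is
 homeomorphic to a sphere, and all these geodesics are minimizing.
\end{Lem}
\begin{proof}
 With fixed end points these geodesics all have nullity $\dim Q-1$. So their index is
 constant, hence zero. Consider the sphere obtained from the closed ball of radius $L$
 in $T_yQ$ by collapsing its boundary. The map $\exp_y$ induces a map from this
 sphere to $Q$, which is a local homeomorphism away from the collapsed point. Near that
 point it is given by $(L-t)\xi\mapsto\exp_{y'}(-t\xi^+)$, where $\xi^+$ is the final
 velocity. The map $\xi\mapsto\xi^+$ is a continuous injection between spheres of equal
 dimension, so it is a homeomorphism. Therefore the induced map is a covering, and
 hence a homeomorphism. No geodesic from $y$ minimizes beyond $L$, so injectivity
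 shows that they all minimize up to $L$.
\end{proof}

Let $\Lambda=H^1(\R/\Z,M)$ be the free loop space, and identify $M$ with the constant
loops. We refer to \cite{Klingenberg} for the Morse theory of the energy on $\Lambda$.
All normal Jacobi fields of $g$ are periodic. So the $k$-fold closed geodesics form a
non-degenerate critical manifold $C_k\cong SM$, and there are no other non-constant
critical points.

Suppose that $h:[0,1]\times SM\to M$ is a homotopy from $p$ to a map which is
constant on the orbits of $\rho$. Restricting $h$ to the orbit of $v$, we obtain a
disk bounded by $\gamma_v$.

\begin{Prop}\label{Prop:disks}
 Assume that $\b$ is not exact. Then $C_1$ has Morse index one, and
 $H_2(M;\Z)\cong\Z$. There are smooth $\rho$-invariant maps $f_\pm:SM\to M$ and
 smooth homotopies $h_\pm$ from $p$ to $f_\pm$, such that the corresponding disks
 $D_\pm(v)$ form a cycle $D_+(v)-D_-(v)$ which generates $H_2(M;\Z)$.
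\end{Prop}
\begin{proof}
 By Lemma \ref{Lem:cover}, every geodesic of $M$ has a conjugate point
 $t_0\in(0,\ell)$. The times $\ell$ and $\ell+t_0$ are conjugate as well. Hence $C_1$
 has index at least $1$, and $C_k$ has index at least $3$ for $k\geq2$.

 Up to homotopy, $\Lambda$ is obtained from $M$ by attaching the negative disk bundles
 of the $C_k$. We have $\pi_1(\Lambda)\cong\pi_2(M)\cong H_2(M;\Z)$, and this group is
 infinite because $\b$ is not exact. Therefore $C_1$ has index exactly $1$. Since $C_1$
 is connected, only one $1$-cell is attached, namely a fiber of the negative bundle of
 $C_1$. So $\pi_1(\Lambda)\cong\Z$ is generated by this cell.

 The negative line bundle of $C_1$ is equivariant for the rotation of loops, so it
 descends to $N$, where it is trivial. Push $C_1$ slightly in each of the two negative
 directions. We get two equivariant families of loops below the first critical level.
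 The negative gradient flow makes these loops uniformly short. We then contract each
 loop to its center of mass. Both deformations are equivariant.

 Evaluating the deformed loops at $0\in\R/\Z$ gives homotopies $h_\pm$ from $p$ to
 invariant maps $f_\pm$. The two deformations of $\gamma_v$ together traverse the
 $1$-cell once, so $D_+(v)-D_-(v)$ is a generator. Finally we approximate $f_\pm$,
 regarded as maps on $N$, and then $h_\pm$ by smooth maps.
\end{proof}

For small $\k$, let $c_{v,\k}$ be the loop obtained by closing
$\gamma_{v,\k}|_{[0,T(v,\k)]}$ with a short geodesic segment. This segment has length
$O(\k^\infty)$, and is trivial at $\k=\k_j$. If $\b$ is not exact, we cap $c_{v,\k}$
by $D_\pm(v)$ together with the annulus swept out by $c_{v,\k'}$ as $\k'$ goes from $0$
to $\k$. Let $a_\pm(v,\k)$ be the resulting fluxes. They are smooth, and
$$ A:=a_+-a_- $$
is a non-zero constant. We choose the labels so that $A>0$. Then $[\b]=Ax$ for a
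generator $x$ of $H^2(M;\Z)$. If $\b=d\vartheta$ is exact, we put
$a_\pm(v,\k)=\int_{c_{v,\k}}\vartheta$ and $A=0$.

In both cases, for $\k=0$ or $\k=\k_j$, every loop $c_{v,\k}$ is a critical point of
the action. Therefore the numbers
\begin{equation}\label{eq:Spm}
 S_\pm=T(v,\k)-\k\,a_\pm(v,\k)
\end{equation}
do not depend on $v$, and $S_--S_+=\k A$.

\section{Action and period}\label{Sec:action}

In the next lemma and proposition $\k$ is $0$ or $\k_j$. A form on $SM$ is called
{\it basic} if it is pulled back from the orbit space of the corresponding action
$\rho$ or $\rho_j$. The restriction of $\Omega_\k$ to $SM$ is basic.

\begin{Lem}\label{Lem:Stokes}
 Let $\Theta$ be a closed $2$-form on $DM$ whose restriction to $SM$ is basic. Suppose
 that $\Omega_\k-\Theta=d\xi$, where $\xi$ has zero integral over every orbit in $SM$.
 Then
 $$ \int_{DM}\Theta^d=\int_{DM}(d\lambda)^d\neq0. $$
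\end{Lem}
\begin{proof}
 Let $Z$ generate the circle action. On $SM$ we have $\iota_Zd\xi=0$, so the Lie
 derivative of $\xi$ along $Z$ is exact. Thus $\xi|_{SM}$ differs from its average by
 an exact form. The average is invariant and vanishes on $Z$, so it is basic. After
 subtracting an exact form on $DM$, we may assume that $\xi|_{SM}$ is basic.

 Now $\Omega_\k^d-\Theta^d$ is the differential of
 $\xi\wedge\sum_i\Omega_\k^i\wedge\Theta^{d-1-i}$. The restriction of this form to $SM$
 is basic of degree $2d-1$, so it vanishes. Hence $\int\Theta^d=\int\Omega_\k^d$.
 Finally $\Omega_\k^d=(d\lambda)^d$, because every term containing $p^*\b$ has more than
 $d$ differentials of base coordinates.
\end{proof}

\begin{Prop}\label{Prop:product}
 For large $j$, the actions at $\k_j$ satisfy $S_+S_-=\ell^2$.
\end{Prop}
\begin{proof}
 Extend $\psi_j$ to a diffeomorphism $\Psi_j$ of $DM$ which is isotopic and
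 $C^0$-close to the identity. For $\k=0$ we use the identity instead of $\Psi_j$.

 First assume that $\b$ is not exact. Extend $h_\pm$ to homotopies from
 $p:DM\to M$ to smooth maps $F_\pm:DM\to M$, and put
 $\eta_\pm=(F_\pm\circ\Psi_j)^*\b$. These forms are basic on $SM$. Join $p$ to
 $p\circ\Psi_j$ by the short geodesic homotopy, and continue to $F_\pm\circ\Psi_j$ by
 the extended homotopy. The homotopy formula gives
 $\eta_\pm=p^*\b+d\mu_\pm$. Over the orbit of $v$ we have
 \begin{equation}\label{eq:mu}
  \oint\mu_\pm=-a_\pm(v,\k).
 \end{equation}
 Indeed, $-\oint\mu_\pm$ is the flux of the disk traced by this homotopy. That disk
 and the one defining $a_\pm(v,\k)$ are both obtained from $D_\pm(v)$ by moving the
 boundary within a contractible neighborhood of $\gamma_v$ in the loop space.

 Put
 $$ \Theta=\frac{S_+\eta_--S_-\eta_+}{A},\qquad
    \xi=\lambda-\frac{S_+\mu_--S_-\mu_+}{A}. $$
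 Since $S_+-S_-=-\k A$, we have $d\xi=\Omega_\k-\Theta$. By (\ref{eq:Spm}) and
 (\ref{eq:mu}),
 $$ \oint\xi=T+\frac{(T-\k a_+)a_--(T-\k a_-)a_+}{A}=0. $$
 So Lemma \ref{Lem:Stokes} applies. The forms $\eta_\pm$ are pulled back from $M$, so
 $\eta_\pm^k=0$ for $2k>d$. Since $\int\Theta^d\neq0$, the dimension must be even, say
 $d=2n$, and only the middle term of the binomial expansion survives:
 \begin{equation}\label{eq:volume}
  \int_{DM}(d\lambda)^{2n}=\binom{2n}{n}\left(-\frac{S_+S_-}{A^2}\right)^{n}
  \int_{DM}(F_+^*\b)^n\wedge(F_-^*\b)^n .
 \end{equation}
 Here $\Psi_j$ has been removed by a change of variables. The two integrals do not
 depend on $\k$. Comparing with $\k=0$, we get $(S_+S_-)^n=\ell^{2n}$. As $S_\pm\to\ell$
 for $j\to\infty$, the assertion follows.

 Next assume $\b=d\vartheta$, so that $S_+=S_-$. Choose a $1$-form $\zeta$ on $DM$
 whose restriction to $SM$ is a connection form for $\rho$ with integral $1$ over the
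 orbits. Lemma \ref{Lem:Stokes} applies to
 $$ \Theta=S_+\,d(\Psi_j^*\zeta),\qquad
    \xi=\lambda-\k\,p^*\vartheta-S_+\Psi_j^*\zeta. $$
 It shows that $S_+^d\int(d\zeta)^d$ is non-zero and independent of $\k$. Hence
 $S_+=\ell$.
\end{proof}

Together with $S_--S_+=\k A$, this says that $S_+=S(\k_j)$, where
$$ S(\k)=\sqrt{\ell^2+\tfrac14A^2\k^2}-\tfrac12A\k. $$

\begin{Prop}\label{Prop:period}
 For every $v\in SM$,
 $$ T(v,\k)=S(\k)-\k S'(\k)+O(\k^\infty),\qquad a_+(v,\k)=-S'(\k)+O(\k^\infty). $$
\end{Prop}
\begin{proof}
 The function $T-\k a_+-S$ vanishes at $\k_j$, so it is $O(\k^\infty)$. The curve
 $\gamma_{v,\k}|_{[0,T]}$ is a $\k$-geodesic which closes up to $O(\k^\infty)$. The first
 variation of length and (\ref{eq:flux}) therefore give
 $\partial_\k T=\k\,\partial_\k a_++O(\k^\infty)$. Differentiating the first relation, we
 obtain $-a_+=S'+O(\k^\infty)$. Substituting this back gives the formula for $T$.
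\end{proof}

When $\b$ is not exact, we rescale $g$ and $\b$ so that
\begin{equation}\label{eq:normal}
 \ell=\pi,\qquad A=2\pi.
\end{equation}
Then $S(\k)=\pi(\sqrt{1+\k^2}-\k)$, and up to $O(\k^\infty)$ we have
\begin{equation}\label{eq:explicit}
 T=\frac{\pi}{\sqrt{1+\k^2}},\qquad a_+=\pi-\frac{\pi\k}{\sqrt{1+\k^2}}.
\end{equation}

For periodic vector fields $W$ along a closed geodesic $\gamma$, let
$$ I(W)=\int_0^\pi\bigl(|W'|^2-g(R(W,\gamma')\gamma',W)\bigr)ds $$
be the index form. We denote its polarization by the same letter.

\begin{Lem}\label{Lem:index}
 Assume that $\b$ is not exact, with the normalization {\rm(\ref{eq:normal})}. Along
 every closed geodesic, every periodic $H^1$ vector field $W$ satisfies
 $$ I(W)+\frac1\pi\,\Phi(W)^2\geq0. $$
\end{Lem}
\begin{proof}
 Let $w=\partial_\k\gamma_{v,\k}|_{\k=0}$. It solves
 $w''+R(w,\gamma')\gamma'=B\gamma'$. By (\ref{eq:explicit}) we have
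 $\partial_\k T(v,0)=0$, so Proposition \ref{Prop:limit}\,(1) shows that $w$ and $w'$ are
 periodic. Integration by parts gives $I(w,W)=-\Phi(W)$. By (\ref{eq:flux}) and
 (\ref{eq:explicit}),
 $$ \Phi(w)=-\partial_\k a_+(v,0)=\pi. $$
 Thus $I(w)=-\pi<0$. Since $I$ has index one, it is non-negative on the
 $I$-orthogonal complement of $w$, which is $\ker\Phi$. Writing
 $W=W_0+\frac1\pi\Phi(W)\,w$ with $W_0\in\ker\Phi$, we get
 $I(W)+\frac1\pi\Phi(W)^2=I(W_0)\geq0$.
\end{proof}

\section{Rigidity of analytic systems}\label{Sec:rigidity}

In this section $g$ and $\b$ are real-analytic.

\begin{Lem}\label{Lem:exact}
 If $\b$ is exact, then $\b\equiv0$.
\end{Lem}
\begin{proof}
 Let $Y=M\times\R$ carry the Kaluza--Klein metric. Since $A=0$, Proposition
 \ref{Prop:period} gives $T=\ell+O(\k^\infty)$ and $a_+=O(\k^\infty)$. By Lemma
 \ref{Lem:KK}, for $y\in Y$ and every unit vector $v$ at its base point,
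 \begin{equation}\label{eq:exact}
  \exp_y\bigl(\ell(v^h+\k K)\bigr)=y\cdot(\ell\k)
 \end{equation}
 up to $O(\k^\infty)$. Both sides are analytic in $\k$, so (\ref{eq:exact}) holds for
 all $\k\in\R$.

 Fix $y$ and $v$, and let $y_\k(t)=\exp_y(t(v^h+\k K))$ for $0\leq t\leq\ell$. By
 (\ref{eq:exact}), the differential of $\exp_y$ at $\ell(v^h+\k K)$ kills the $d-1$
 directions obtained by varying $v$. Its image contains $K$ and $\dot y_\k(\ell)$, which
 are independent. Since $\dim Y=d+1$, the nullity of $y_\k$ with fixed end points is
 exactly $d-1$. Consequently the index of $y_\k$ does not depend on $\k$.

 Suppose that $\b\neq0$ at the base point of $y$. The fiber through $y$ is a geodesic,
 along which $\mathrm{Ric}(K,K)=|\nabla K|^2$ is a positive constant. As $\k\to\infty$,
 the length of $y_\k$ tends to infinity, and its arclength parametrization converges to
 the fiber on bounded intervals. By the argument of Myers' theorem, $y_\k$ then
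 contains arbitrarily many disjoint arcs of positive index. So its index is unbounded,
 which is a contradiction.
\end{proof}

Now assume that $\b$ is not exact, and normalize by (\ref{eq:normal}). Then
$[\b]=2\pi x$, so there is a principal $\R/2\pi\Z$-bundle $Y$ as in Section
\ref{Sec:standard}. Its Euler class generates $H^2(M;\Z)$, and therefore $Y$ is simply
connected.

\begin{Lem}\label{Lem:refocus}
 For every $y\in Y$, all the geodesics of length $\pi$ issuing from $y$ end at
 $y\cdot\pi$. The horizontal ones have no conjugate point in $(0,\pi)$.
\end{Lem}
\begin{proof}
 The vector $v^h+\k K$ has norm $\sqrt{1+\k^2}$. By (\ref{eq:explicit}),
 $$ T\sqrt{1+\k^2}=\pi+O(\k^\infty),\qquad \k T+a_+=\pi+O(\k^\infty). $$
 So Lemma \ref{Lem:KK} gives
 $$ \exp_y\left(\pi\,\frac{v^h+\k K}{\sqrt{1+\k^2}}\right)=y\cdot\pi $$
 up to $O(\k^\infty)$, and by analyticity for all $\k\in\R$. The unit vectors which
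 occur here are dense in the unit sphere of $T_yY$. This proves the first statement.

 Consider a variation with fixed end points of the horizontal lift of
 $\gamma=\gamma_v$. Let $U$ be its variation field, $W$ the projection of $U$ to $M$, and
 $u=\theta(U)$. The function $\theta(\dot y)$ vanishes on the horizontal lift, and its
 first variation is $u'+\b(\gamma',W)$. The energy on $Y$ is the energy of the projected
 curve plus $\frac12\int\theta(\dot y)^2$. Hence its second variation is
 $$ I(W)+\int_0^\pi\bigl(u'+\b(\gamma',W)\bigr)^2ds\ \geq\ I(W)+\frac1\pi\Phi(W)^2, $$
 where we used $u(0)=u(\pi)=0$ and the Cauchy--Schwarz inequality. The field $W$
 vanishes at both ends, so it is periodic, and the right hand side is non-negative by
 Lemma \ref{Lem:index}. Thus the horizontal lift has index zero.
\end{proof}

\begin{proof}[Proof of \ref{Thm:analytic}]
 Standard systems are Zoll at high energies by Section \ref{Sec:standard}. Conversely,
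 suppose that $(g,\b)$ is Zoll at high energies. As explained in Section \ref{Sec:def},
 we may take $M$ simply connected. By Lemma \ref{Lem:exact}, $\b$ is not exact.

 Lemmas \ref{Lem:refocus} and \ref{Lem:cover} show that $Y$ is a {\it wiedersehen
 manifold}: the cut locus of every point is a single point, at distance $\pi$. By the
 theorem of Berger, Kazdan, Weinstein and Yang, such a manifold is isometric to the unit
 sphere (Appendices D and E of \cite{Besse}, and \cite{Yang} for the odd dimensions
 needed here). Hence $Y=S^{2n+1}\subset\R^{2n+2}$.

 The Killing field $K$ is given by a skew-symmetric matrix. Since $|K|\equiv1$, this
 matrix is orthogonal, so it is a complex structure on $\R^{2n+2}$. Therefore $Y\to M$ is
 the Hopf fibration, $g$ is the Fubini--Study metric of holomorphic sectional curvature
 $4$, and $\b$ is twice its K\"ahler form up to sign.
\end{proof}

\section{Rigidity of K\"ahler systems}\label{Sec:Kahler}

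Let $M=\CP^n$, let $(g,J,\omega)$ be a smooth K\"ahler structure, and let $\b$ be a
positive multiple of $\omega$ such that $(g,\b)$ is Zoll at high energies. Sections
\ref{Sec:limit}--\ref{Sec:action} did not use analyticity, so they apply. We normalize by
(\ref{eq:normal}).

The next lemma says that $g$ has the standard volume (cf.~\cite{Reznikov}). We derive it
from (\ref{eq:volume}).

\begin{Lem}\label{Lem:line}
 A projective line has $\omega$-area $\pi$.
\end{Lem}
\begin{proof}
 Let $P$ be the closed oriented $4n$-manifold obtained from $DM$ by collapsing the orbits
 of $\rho$ on the boundary. It contains $M$ and $N$. The maps $F_\pm$ descend to $P$, and
 we put
 $$ y_\pm=F_\pm^*x\in H^2(P;\R),\qquad k=\langle y_+^ny_-^n,[P]\rangle. $$
 Let $\sigma$ be the area of a line. Then $M$ has volume $\sigma^n/n!$, and
 $$ \left|\int_{DM}(d\lambda)^{2n}\right|=(2n)!\cdot\frac{\pi^n}{n!}\cdot\frac{\sigma^n}{n!}. $$
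 So (\ref{eq:volume}) at $\k=0$ reads $(\pi\sigma)^n=|k|\,\ell^{2n}$. It remains to prove
 $|k|=1$.

 We have $H^{2n}(P,N;\R)\cong H^0(M;\R)$, so $b_{2n}(P)\leq1+b_{2n}(N)$. By Poincar\'e
 duality $b_{2n}(N)=b_{2n-2}(N)$. The Gysin sequence of $SM\to N$ gives
 $b_i(N)\leq b_{i-2}(N)+b_i(SM)$, and $b_i(SM)=b_i(M)$ for $i\leq2n-2$. Hence
 $b_{2n-2}(N)\leq n$ and $b_{2n}(P)\leq n+1$.

 Consider the $n+1$ classes $m_i=y_+^iy_-^{n-i}$, $0\leq i\leq n$. Since $y_\pm^{n+1}=0$,
 the product $m_im_{i'}$ evaluates to $k\neq0$ if $i+i'=n$, and to zero otherwise. So the
 $m_i$ form a basis of $H^{2n}(P;\R)$. Both $y_\pm$ restrict to $x$ on $M$, so all the
 $m_i$ take the same value $\pm1$ on $[M]$. The Poincar\'e dual of $M$ is therefore
 $\pm k^{-1}\sum_im_i$, and its square is $(n+1)/k$. On the other hand, the normal bundle
 of $M$ in $P$ is $TM$, so this square is $\pm\chi(M)=\pm(n+1)$. Thus $|k|=1$.
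\end{proof}

The last step is an averaging argument of the kind introduced by L.~W.~Green
(\cite{Green}).

\begin{proof}[Proof of \ref{Thm:Kahler}]
 We only have to prove the `only if' part. Let $H(v)=g(R(Jv,v)v,Jv)$ be the holomorphic
 sectional curvature. Along a closed geodesic $\gamma$ the field $J\gamma'$ is parallel
 and periodic. Put
 $$ W_1=\cos(2s)\,J\gamma',\qquad W_2=\sin(2s)\,J\gamma'. $$
 Since $\b(\gamma',J\gamma')$ is constant, $\Phi(W_1)=\Phi(W_2)=0$. Lemma \ref{Lem:index}
 gives
 \begin{equation}\label{eq:Hineq}
  0\leq I(W_1)+I(W_2)=4\pi-\int_0^\pi H(\gamma')\,ds .
 \end{equation}

 The average of $H$ over the unit sphere at a point is the scalar curvature divided by
 $n(n+1)$. The total scalar curvature and the volume depend only on the K\"ahler class. By
 Lemma \ref{Lem:line}, this class is that of the Fubini--Study metric with $H=4$. So the
 average of $H$ over $SM$ is $4$. The geodesic flow preserves the Liouville measure, so the
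 right hand side of (\ref{eq:Hineq}) has average zero over $SM$. Hence it vanishes for every
 $\gamma$, and $I(W_1)=I(W_2)=0$.

 It follows that $W_1$ and $W_2$ lie in the kernel of the non-negative form
 $I+\frac1\pi\Phi^2$. As $\Phi(W_i)=0$, they lie in the kernel of $I$, that is, they are
 Jacobi fields. This means $R(J\gamma',\gamma')\gamma'=4J\gamma'$, so $H\equiv4$. A complete
 simply connected K\"ahler manifold with $H\equiv4$ is holomorphically isometric to $\CP^n$
 with the Fubini--Study metric (Chapter IX, Section 7 of \cite{KN}).
\end{proof}

\section{Appendix : Short magnetic geodesics}\label{Appendix}

Closed magnetic geodesics are known to exist for almost every energy under general
topological hypotheses (cf.~\cite{ABLF}). We need them at every high energy, together with a
bound on the length. No Zoll condition is assumed in this section.

\begin{Lem}\label{Lem:short}
 Let $(g,\b)$ be a smooth magnetic system on a closed simply connected manifold $M$. There is
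 $b>0$ such that, for every sufficiently small $\k$, there is a closed $\k$-geodesic of length
 at most $b$.
\end{Lem}
\begin{proof}
 On $\Lambda$ consider the function $\cL(c)=\|\dot c\|_{L^2}$ and the closed $1$-form
 $\tau_c(W)=\int\b(W,\dot c)\,dt$, whose norm is bounded by a constant times $\cL(c)$. The zeros
 of $\eta=d\cL-\k\tau$ on $\Lambda-M$ are the closed $\k$-geodesics, parametrized proportionally
 to arclength, and $\cL$ is their length. As for the energy (\cite{Klingenberg}), the
 Palais--Smale condition holds for $\eta$ on each set $\{\e\leq\cL\leq b\}$ with $\e>0$. The
 magnetic term is of lower order and does not affect the proof.

 Choose $\e>0$ so small that $U=\{\cL\leq\e\}$ deformation retracts onto $M$ and contains no
 non-constant closed geodesic. For some $i\geq1$ we have
 $\pi_i(\Lambda,M)\cong\pi_{i+1}(M)\neq0$. Choose a regular value $b>\e$ of $\cL$ such that a
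 non-zero class is represented in $\{\cL\leq b\}$, and let $V$ be the component of this sublevel
 set which contains $M$. Then $V$ does not deformation retract onto $U$.

 The norm of $d\cL$ is bounded away from zero on the levels $\cL=\e$ and $\cL=b$. So, for small
 $\k$, the negative gradient flow of $\eta$ crosses both levels transversally and downwards.
 Suppose that $\eta$ has no zero in $\{\e\leq\cL\leq b\}$. Then $|\eta|\geq\delta>0$ on this set.
 We stop each flow line when it enters $U$.

 Let $\tilde V$ be the universal cover of $V$, let $\mathcal S$ be a primitive of $\eta$ on it, and
 let $\tilde U$ be one component of the preimage of $U$. Since $U$ is simply connected, $\tilde U$
 is a copy of $U$. Short loops bound disks of bounded flux, so $\mathcal S$ is bounded below on
 $\tilde U$, say by $s_0$.

 The set of points whose flow lines reach a given component of the preimage of $U$ is open, by
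 transversality. For $\tilde U$ this set is also closed. Indeed, the flow line of such a point $c$
 reaches $\tilde U$ within time $(\mathcal S(c)-s_0)/\delta^2$. These times are bounded along a
 convergent sequence, and the limit cannot reach another component, by openness. Hence every flow
 line in $\tilde V$ reaches $\tilde U$, and the entrance time is continuous. The flow thus defines
 a deformation retraction of $V$ onto $U$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLF} L.~Asselle and G.~Benedetti,
 {\it The Lusternik--Fet theorem for autonomous Tonelli Hamiltonian systems on twisted cotangent
 bundles}, J. Topol. Anal. {\bf 8} (2016).

\bibitem{AB} L.~Asselle and G.~Benedetti,
 {\it Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll
 systems}, Ergodic Theory Dynam. Systems {\bf 42} (2022).

\bibitem{ABB} L.~Asselle, G.~Benedetti and M.~Berti,
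 {\it Zoll magnetic systems on the two-torus: a Nash--Moser construction},
 Adv. Math. {\bf 452} (2024).

\bibitem{AL} L.~Asselle and C.~Lange,
 {\it On the rigidity of Zoll magnetic systems on surfaces}, Nonlinearity {\bf 33} (2020).

\bibitem{Audin} M.~Audin,
 {\it Lagrangian skeletons, periodic geodesic flows and symplectic cuttings},
 Manuscripta Math. {\bf 124} (2007).

\bibitem{BBS} G.~Benedetti, J.~Bimmermann and S.~Sanjay,
 {\it On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to
 magnetic systems and almost-K\"ahler manifolds}, arXiv:2604.06951.

\bibitem{BK} G.~Benedetti and J.~Kang,
 {\it On a local systolic inequality for odd-symplectic forms}, Port. Math. {\bf 76} (2019).

\bibitem{Besse} A.~L.~Besse,
 {\it Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik {\bf 93},
 Springer, 1978.

\bibitem{BP} J.~Bohr and G.~P.~Paternain,
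 {\it Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.

\bibitem{Green} L.~W.~Green,
 {\it Auf Wiedersehensfl\"achen}, Ann. of Math. {\bf 78} (1963).

\bibitem{GK} K.~Grove and H.~Karcher,
 {\it How to conjugate $C^1$-close group actions}, Math. Z. {\bf 132} (1973).

\bibitem{Guillemin} V.~Guillemin,
 {\it The Radon transform on Zoll surfaces}, Adv. Math. {\bf 22} (1976).

\bibitem{Klingenberg} W.~Klingenberg,
 {\it Lectures on closed geodesics}, Grundlehren {\bf 230}, Springer, 1978.

\bibitem{KN} S.~Kobayashi and K.~Nomizu,
 {\it Foundations of differential geometry}, Vol.~II, Interscience, 1969.

\bibitem{Reznikov} A.~G.~Reznikov,
 {\it The weak Blaschke conjecture for $\CP^n$}, Proc. Amer. Math. Soc. {\bf 117} (1993).

\bibitem{Weinstein} A.~Weinstein,
 {\it On the volume of manifolds all of whose geodesics are closed},
 J. Differential Geom. {\bf 9} (1974).

\bibitem{Yang} C.~T.~Yang,
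 {\it Odd-dimensional wiedersehen manifolds are spheres}, J. Differential Geom. {\bf 15} (1980).

\end{thebibliography}

\end{document}
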